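\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title[Wandering components near an attracting fiber]{Attracting rational skew-products with wandering Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near an attracting invariant fiber of a skew-product, the known results all point towards an analogue of Sullivan's theorem. Lilov excluded wandering Fatou components for polynomial skew-products with a super-attracting fiber. For geometrically attracting fibers Peters and Vivas found wandering vertical disks, but their disks lie in the Julia set.

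We show that for rational skew-products the analogue is false as soon as the invariant fiber may contain one point of indeterminacy. For every multiplier in the unit disk, including zero, we give explicit maps with wandering Fatou components. In the geometrically attracting case these occur for almost every parameter in an open subset of a holomorphic family. In the super-attracting case they occur for an open set of parameters.

The failure can be complete. For $F(t,z)=(t^2,(z^4+2)/(1+tz^9))$, every Fatou component over the unit disk wanders, and together these components have full Lebesgue measure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sullivan \cite{Sullivan} proved that a rational function of one variable has no wandering Fatou components. In two variables the maps closest to this situation are the skew-products
$$
F(t,z)=(f(t),g_t(z))
$$
with $f(0)=0$ and $|f'(0)|<1$. Nearby orbits approach the invariant fiber $\{t=0\}$ at least exponentially fast, and on that fiber Sullivan's theorem applies to $p=g_0$. The question is whether the theorem extends to a neighborhood of the fiber.

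The first answer was given for fiber maps $g_t$ that are polynomials of constant degree $d\ge2$.

\begin{thm}[Lilov \cite{Lilov}]\label{thm:lilov}
If $f'(0)=0$, then such a skew-product has no wandering Fatou components in the basin of the invariant fiber.
\end{thm}

Peters and Vivas \cite{PV} showed that Lilov's argument breaks down when $f'(0)\neq0$. They used a resonance between $f'(0)$ and a repelling multiplier of $p$ to construct wandering vertical Fatou disks, and then proved that these disks do not belong to Fatou components. Later work, recalled in the next section, has extended Theorem \ref{thm:lilov} to several classes of geometrically attracting maps.

Here we construct wandering Fatou components near attracting fibers. Our maps are rational and restrict to a polynomial on the invariant fiber. Their only point of indeterminacy on that fiber is $(0,\infty)$. The first family consists of small modifications of resonant polynomial skew-products.

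\begin{thm}\label{thm:resonant}
Let $p$ be a polynomial of degree $d\ge2$ with $p(0)=0$ and $p'(0)=\la$, where $|\la|>1$. Let $\mu=\la^{1-d}$, and let $M\ge1$ and $N>d$ be integers with
\begin{equation}\label{eq:MN}
\frac1d+\frac1{N-d}<\frac{M}{M+1}.
\end{equation}
Then
$$
F(t,z)=\left(\mu t,\ \frac{p(z)+t}{1+t^Mz^N}\right)
$$
has a wandering Fatou component. If all critical points of $p$ escape to infinity, then every Fatou component of $F$ in $\CC\times\PP^1$ wanders.
\end{thm}

With $d=2$ we obtain every multiplier $0<|\mu|<1$. With $M$ large, the map agrees with a polynomial skew-product to any prescribed order along $\{0\}\times\CC$. Both conclusions hold for
$$
F(t,z)=\left(\frac t5,\ \frac{z^2+5z+t}{1+t^3z^7}\right).
$$

A resonance is a condition of positive codimension, so one might expect wandering components to be exceptional. Our second result shows that no resonance is needed.

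\begin{thm}\label{thm:typical}
Let $0<|\mu|<1$, and choose integers $K\ge1$ and $N\ge4$ with
\begin{equation}\label{eq:KN}
\frac{K+1}{N-3}<\frac{\log4}{\log(1/|\mu|)}<\frac{2K}{N}.
\end{equation}
Let $p(z)=z^2+4z$ and
$$
g_t(z)=\frac{1}{1+t^K(tz)^N}\left(p(z)\,\frac{v+(tz)^2}{v+\mu t\,p(z)}+t^K(tz)^{N-1}\right).
$$
Then for Lebesgue almost every $v$ outside the Mandelbrot set, the map $F(t,z)=(\mu t,g_t(z))$ has a wandering Fatou component.
\end{thm}

Such integers exist for every $\mu$, and \eqref{eq:KN} is an open condition on $\mu$.

Our strongest result concerns super-attracting fibers, the setting of Theorem \ref{thm:lilov}. Let $\delta\ge2$, let $p$ be a polynomial of degree $d=\delta^2$, and let $N>d$ satisfy
\begin{equation}\label{eq:mcmullen}
\frac1d+\frac1{N-d}<\frac1\delta .
\end{equation}
Let $A(t,z)$ and $B(t,z)$ be polynomials of degree at most $N$ in $z$, such that $B(0,z)$ has degree exactly $N$. We write $v=\lim_{z\to\infty}A(0,z)/B(0,z)$.

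\begin{thm}\label{thm:super}
If $v$ escapes to infinity under $p$, then
$$
F(t,z)=\left(t^\delta,\ \frac{p(z)+tA(t,z)}{1+tB(t,z)}\right)
$$
has wandering Fatou components. Suppose that the critical points of $p$ escape as well. Then, in a neighborhood of the invariant fiber, every Fatou component wanders and the Fatou set has full Lebesgue measure.
\end{thm}

These hypotheses are open conditions on the coefficients of $p$, $A$ and $B$. The map in the abstract has $\delta=2$, $N=9$, $p(z)=z^4+2$ and $v=0$.

We know of no earlier example of a wandering Fatou component near an attracting fiber of a rational skew-product in two variables. The orbits in our components never land on a point of indeterminacy, but they do accumulate at one, and the proofs depend on this. Our theorems therefore do not decide the question for polynomial skew-products, which is the setting of \cite{PV}.

Section 2 contains the background and the main idea, and Section 3 two elementary lemmas. The wandering components of Theorems \ref{thm:resonant} and \ref{thm:typical} are constructed in Sections 4 and 5. In Section 6 we exclude all other Fatou components, and in Section 7 we prove Theorem \ref{thm:super}.

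\section{Background}

We work on $\mathcal A\times\PP^1$, where $\mathcal A$ is either $\CC$ or a disk centered at $0$. We assume that $f(t)=\mu t$ or $f(t)=t^\delta$, that $f^n\to0$ on $\mathcal A$, and that $g_t$ is non-constant for every $t\in\mathcal A$. A small disk always has these properties. Then $F$ is an open map away from its points of indeterminacy. Orbits are written as $(t_n,z_n)=F^n(t_0,z_0)$.

A point belongs to the \emph{Fatou set} if it has a neighborhood whose forward images avoid the points of indeterminacy, and on which the iterates form a normal family. A Fatou component $\Omega$ \emph{wanders} if the Fatou components containing the sets $F^n(\Omega)$ are pairwise distinct.

The first wandering Fatou components for polynomial maps of $\CC^2$ are due to Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR}. Their maps are skew-products with a parabolic invariant fiber, as are those of Astorg and Boc Thaler \cite{AB}. Berger and Biebler \cite{BB} found wandering components for H\'enon maps.

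For other invariant fibers of polynomial skew-products, the known results exclude wandering components. In the geometrically attracting case this was done by Peters and Smit \cite{PS} and by Ji \cite{Ji2} under expansion assumptions on $p$, by Ji \cite{Ji1} when the attraction is strong, and by Ji and Shen \cite{JS} for unicritical maps. Elliptic fibers were studied by Peters and Raissy \cite{PR}, and Ye \cite{Ye} recently excluded wandering components over Siegel disks without conditions on the critical orbits. Potthink \cite{Potthink} considered polynomial skew-products whose degree drops on the attracting fiber. He determined when the basin of infinity of $p$ fails to lie in the Fatou set of $F$.

\medskip

Our starting point is the construction in \cite{PV}. A vertical disk is contracted by a critical point of $p$ and lands near a repelling fixed point. If this happens at time $n$, the disk stays there for about $n$ further steps. By the resonance, it then leaves through a point $\Phi(w)$, where $w$ labels the initial fiber and $\Phi$ is a Koenigs function. To repeat the cycle, $\Phi(w)$ must be the critical point again. This happens only for isolated values of $w$, which is why the disks cannot be thickened.

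We replace the critical point by a target that open sets cannot miss. The map $g_t$ is close to $p$ on a very large disk, but it is almost constant outside a still larger disk. An orbit that escapes under $p$ is thus eventually contracted and sent back. Between the two regions lies an annulus containing the poles of $g_t$. Since $\log|z_n|$ grows geometrically, a whole open set can jump over this annulus in one step. The problem is to arrange such a jump on every excursion.

Singular perturbations of this kind are classical in one variable. For $\delta=1$, inequality \eqref{eq:mcmullen} is McMullen's condition for a Cantor set of circles \cite{McMullen}. The use of different limit maps at different scales $|z|\approx|t|^{-x}$ is also standard, see Kiwi \cite{Kiwi}. In our setting the perturbation parameter decreases along the orbit, so that each excursion lasts longer than the previous one.

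\section{Orbits that return from infinity}

In all our examples $g_t$ converges as $t\to0$ to a polynomial $p$ of degree $d\ge2$, locally uniformly on $\CC$. Let $G$ be the Green function of $p$. It is continuous, it is positive exactly on the basin of infinity, and it satisfies $G\circ p=dG$. Moreover $G(z)-\log|z|$ has a finite limit at infinity.

\begin{lemma}\label{lem:green}
For every $\epsilon>0$ there is an $\eta>0$ with the following property. If
$$
|z_{i+1}-p(z_i)|\le\eta\,(1+|p(z_i)|)\qquad\text{for } n\le i<n+j,
$$
then $|d^{-j}G(z_{n+j})-G(z_n)|\le\epsilon$.
\end{lemma}

\begin{proof}
The function $G$ is uniformly continuous for the metric $|dz|/(1+|z|)$. For small $\eta$ we thus have $|G(z_{i+1})-dG(z_i)|\le\epsilon$. Divide by $d^{\,i+1-n}$ and sum over $i$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $(t_0,z_0)$ be a point of the Fatou set. Suppose that there are times $n_k\to\infty$ for which $z_{n_k}\to\infty$ while $z_{n_k+1}$ stays bounded. Then the Fatou component containing $(t_0,z_0)$ wanders.
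\end{lemma}

\begin{proof}
Suppose not. After replacing the point by an iterate, we may assume that $P=(t_0,z_0)$ and $F^q(P)$ lie in the same Fatou component $\Omega$ for some $q\ge1$. Along a subsequence, the second coordinates of $F^{n_k}$ and $F^{n_k+1}$ converge to holomorphic maps $h_0,h_1\colon\Omega\to\PP^1$. We have $h_0(P)=\infty$ and $h_1(P)\ne\infty$.

Wherever $h_0$ is finite, $h_1=p\circ h_0$. If $h_0\not\equiv\infty$, this identity extends to $P$ by continuity, which is impossible. Hence $h_0\equiv\infty$. Evaluating at $F^q(P)$ gives $z_{n_k+q}\to\infty$. But $z_{n_k+q}$ converges to the finite point $p^{q-1}(h_1(P))$.
\end{proof}

\section{Wandering components for resonant skew-products}\label{sec:resonant}

Let $F$ be as in Theorem \ref{thm:resonant}. Let $\Phi$ be the entire function with $\Phi(0)=0$, $\Phi'(0)=1$ and $\Phi(\la\xi)=p(\Phi(\xi))$, and put $c=1/(\la-\mu)$. We need the following variant of the Koenigs-type theorem of \cite{PV}.

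\begin{lemma}\label{lem:koenigs}
Let $\kappa>1$, and let $w$ range over a bounded set. If $t_n=\mu^nw$ and $|z_n|\le|\mu|^{\kappa n}$, then $z_{dn}=\Phi(cw)+o(1)$, uniformly as $n\to\infty$. Moreover the points $z_n,\dots,z_{dn}$ are uniformly bounded for large $n$.
\end{lemma}

\begin{proof}
The origin is a saddle point of $F$. Its local stable manifold is a holomorphic graph $z=\sigma(t)$, and differentiating $\sigma(\mu t)=g_t(\sigma(t))$ gives $\sigma'(0)=-c$. In the coordinate $y=z-\sigma(t)$ the fiber map is $y\mapsto p(y)+O(|t||y|)$. In the coordinate $\xi=\Phi^{-1}(y)$ it therefore becomes
$$
\xi\mapsto\la\xi\,(1+O(|t|))
$$
on a fixed neighborhood of the origin.

We have $\xi_n=\mu^n(cw+o(1))$ and $\la^{(d-1)n}\mu^n=1$, and $\sum_{i\ge n}|t_i|\to0$. So for a large fixed $\ell$ the orbit stays in this neighborhood until time $dn-\ell$, and $\xi_{dn-\ell}=\la^{-\ell}cw+o(1)$. The last $\ell$ steps converge to $p^\ell$, and $p^\ell(\Phi(\la^{-\ell}cw))=\Phi(cw)$.
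\end{proof}

Define integers by $n_0=1$ and $n_{k+1}=dn_k+k+1$. The ratio $n_k/d^k$ converges to some $\nu>0$. Let
$$
x(w)=\frac{G(\Phi(cw))}{d\nu M\log(1/|\mu|)}.
$$
This function is continuous and unbounded, and it vanishes at $0$. By \eqref{eq:MN} we can thus find a disk $\Delta$ on whose closure
\begin{equation}\label{eq:window}
\frac{1+1/M}{N-d}<x(w)<\frac dN .
\end{equation}
Fix $\kappa$ with $1<\kappa<M((N-d)x(w)-1)$ on $\overline\Delta$, and define the bidisks
$$
U_k=\{(\mu^{n_k}w,z)\mid w\in\Delta,\ |z|<|\mu|^{\kappa n_k}\}.
$$

\begin{lemma}\label{lem:nested}
For large $k$ we have $F^{\,n_{k+1}-n_k}(U_k)\subset U_{k+1}$.
\end{lemma}

\begin{proof}
Consider an orbit that lies in $U_k$ at time $n_k$. For $0\le j\le k$ we have
$$
\log|t_{dn_k+j}|^{-M}=d^{k+1}\nu M\log(1/|\mu|)\,(1+o(1)).
$$
We claim that, uniformly for $0\le j\le k$,
\begin{equation}\label{eq:escape}
G(z_{dn_k+j})=d^j\big(G(\Phi(cw))+o(1)\big).
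\end{equation}
For $j=0$ this is Lemma \ref{lem:koenigs}. If it holds for some $j<k$, then at that time $|z|\le|t|^{-M(x(w)/d+o(1))}$. By the upper bound in \eqref{eq:window}, the term $t^Mz^N$ is then bounded by a fixed positive power of $|t|$. Hence Lemma \ref{lem:green} applies to one more step, and the claim follows by induction.

At time $dn_k+k=n_{k+1}-1$ we obtain $|z|=|t|^{-M(x(w)+o(1))}$. By the lower bound in \eqref{eq:window}, the term $t^Mz^N$ is now large. Therefore
$$
|g_t(z)|\le C|t|^{-M}|z|^{d-N}=|t|^{M((N-d)x(w)-1)+o(1)}<|\mu|^{\kappa n_{k+1}}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of the first statement of Theorem \ref{thm:resonant}]
Fix a large $k$. By the proof of Lemma \ref{lem:nested}, the denominator $1+t^Mz^N$ never vanishes on the forward images of $U_k$. By Lemma \ref{lem:koenigs} and \eqref{eq:escape}, the second coordinate of each iterate on $U_k$ either is bounded by a fixed constant or omits a fixed neighborhood of $0$. Montel's theorem shows that $U_k$ lies in the Fatou set. Since $z_{n_i-1}\to\infty$ and $z_{n_i}\to0$ as $i\to\infty$, its Fatou component wanders by Lemma \ref{lem:criterion}.
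\end{proof}

\begin{remark}
These orbits are close to the saddle point $(0,0)$ for a set of times of density one, just like the disks in \cite{PV}. Along the times $dn_i$ they converge to the non-constant limit map $(0,\Phi(cw))$.
\end{remark}

\section{Wandering components without resonance}

In the previous section the distance to the repelling fixed point was set by $t$, and this made the resonance necessary. For the maps of Theorem \ref{thm:typical} that distance is set by the critical orbit of
$$
Q(\zeta)=\zeta^2+v,
$$
and it hardly depends on $t$.

Fix $v$ outside the Mandelbrot set. Write $\zeta=tz$ and $s=t^K\zeta^N$, so that the next value of $\zeta$ along an orbit is $\mu t\,g_t(z)$. For small $t$ the formula for $g_t$ has three regimes. If $|t||z|^2$ is small, then
\begin{equation}\label{eq:I}
g_t(z)=p(z)+O\big(|t||z|(1+|z|)^3\big).
\end{equation}
If $|t||z|^2$ is large and $|s|$ is small, then
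\begin{equation}\label{eq:II}
\mu t\,g_t(z)=Q(\zeta)\Big(1+O\big(|t|^{-1}|z|^{-2}+|s|\big)\Big)+O(|t|).
\end{equation}
If $|\zeta|$ is large and $|\zeta|^3/|ts|$ is small, then
\begin{equation}\label{eq:III}
g_t(z)=\frac1\zeta\Big(1+O\big(|\zeta|^3/|ts|\big)\Big).
\end{equation}

We call a quantity \emph{negligible} if it is $O(\exp(-c\,2^m/m^2))$ as $m\to\infty$, for some $c>0$. A negligible quantity remains so after multiplication by $C^m$.

Let $a_m=Q^m(0)$. Write the B\"ottcher coordinate of the critical value $v$ as $e^{4(u+i\vartheta)}$, with $u>0$. This is a conformal function of $v$ by \cite{DH}, so $(u,\vartheta)$ are local coordinates on the complement of the Mandelbrot set. Up to a negligible relative error,
\begin{equation}\label{eq:am}
a_m=e^{2^{m+1}(u+i\vartheta)}.
\end{equation}
Put
$$
y=\frac{\log4}{\log(1/|\mu|)},\qquad \gamma_m=e^{-2^mu}\,|\cos(2^m\vartheta)|,\qquad \Lambda_m=\frac{2^{m+2}u}{y}.
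$$

\begin{lemma}\label{lem:borel}
For almost every $v$, the following inequalities hold for all large $m$:
\begin{equation}\label{eq:dioph}
|\cos(2^m\vartheta)|\ge m^{-2},\qquad \operatorname{dist}\big(\log_2(\Lambda_m/\gamma_m),\mathbb Z\big)\ge m^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ and $\vartheta$ range over compact intervals. The first inequality fails on a set of $\vartheta$ of length $O(m^{-2})$. For each other $\vartheta$, the function $\log_2(\Lambda_m/\gamma_m)$ has derivative $(2^m+1/u)/\log2$ with respect to $u$. So the second inequality fails on a set of $u$ of length $O(m^{-2})$. Now apply the Borel--Cantelli lemma.
\end{proof}

Fix such a $v$, and let $j_m=\lfloor\log_2(\Lambda_m/\gamma_m)\rfloor$. By \eqref{eq:dioph} we have $j_m=2^mu/\log2+O(m)$, and there is a $c_0>0$ with
\begin{equation}\label{eq:jump}
\frac12+\frac{c_0}{m^2}\le\frac{2^{j_m}\gamma_m}{\Lambda_m}\le1-\frac{c_0}{m^2}.
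\end{equation}
Choose a large $m_0$, and define
$$
T_{m_0}=\lfloor2^{m_0}u/\log2\rfloor,\qquad T_{m+1}=T_m+j_m+m+2.
$$
Then $T_m=2^mu/\log2+O(m^2)$. Hence
\begin{equation}\label{eq:times}
T_{m+1}\log(1/|\mu|)=\Lambda_m+O(m^2),\qquad |a_m|=|\mu|^{-(y+o(1))T_m}.
\end{equation}
We consider the open sets
$$
V_m=\{(t,z)\mid |t/\mu^{T_m}-1|<1/2,\ |tz/a_m-1|<2^{-m}\}.
$$

\begin{lemma}\label{lem:nested2}
For large $m$ we have $F^{\,T_{m+1}-T_m}(V_m)\subset V_{m+1}$.
\end{lemma}

\begin{proof}
We follow a point of $V_m$ through the three regimes.

\emph{The first step.} By \eqref{eq:times} we have $|\zeta|^3/|ts|=|t|^{(N-3)y-K-1+o(1)}$, which is negligible by \eqref{eq:KN}. So by \eqref{eq:III} the image has $z=a_m^{-1}(1+O(2^{-m}))$.

\emph{The next $j_m$ steps.} The polynomial $p$ is linearized at $0$ by $z=2\cosh\sqrt\xi-2$, and $G(z)=|\operatorname{Re}\sqrt\xi|$. By \eqref{eq:I}, as long as $|\xi|\le1$ each step multiplies $\xi$ by $4(1+O(|t|))$. Let $i$ be the least integer with $4^i\ge|a_m|/8$. After $j\le i$ steps we have $\xi=4^ja_m^{-1}(1+O(2^{-m}))$. By \eqref{eq:am} and the first inequality in \eqref{eq:dioph}, this gives
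\begin{equation}\label{eq:G}
G(z)=2^j\gamma_m\big(1+O(m^22^{-m})\big).
\end{equation}

There remain $j_m-i=O(m)$ steps, during which $\log(1/|t|)=\Lambda_m+O(m^2)$. The function $G$ is locally H\"older continuous, and its gradient is $O(1/|z|)$ at infinity. So by \eqref{eq:I}, the error $G(g_t(z))-2G(z)$ is negligible whenever $|t||z|^2$ is. If \eqref{eq:G} holds for some $j<j_m$, then $|t||z|^2$ is indeed negligible, by the upper bound in \eqref{eq:jump}. The errors are amplified by at most $2^{O(m)}$, so by induction \eqref{eq:G} holds up to $j=j_m$. At that moment \eqref{eq:jump} shows that both $\zeta$ and $|t|^{-1}|z|^{-2}$ are negligible.

\emph{The last $m+1$ steps.} By \eqref{eq:II}, the next value of $\zeta$ is $a_1=v$, with a negligible error. The sequence $(a_l)_{l\ge1}$ is bounded away from zero and tends to infinity. If $\zeta$ is comparable to $a_l$ with $1\le l\le m$, then
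$$
|t|^{-1}|z|^{-2}=O(|t|)\qquad\text{and}\qquad|s|\le|t|^{K-Ny/2+o(1)}.
$$
Both are negligible, by \eqref{eq:KN}. So \eqref{eq:II} continues to apply, and each step multiplies the relative error in $\zeta$ by a bounded factor and adds a negligible term. After $m+1$ steps, $\zeta/a_{m+1}-1$ is negligible, and the point lies in $V_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Fix a large $m$. Neither denominator in the formula for $g_t$ vanishes in the three regimes, so all iterates are holomorphic on $V_m$. The proof of Lemma \ref{lem:nested2} shows that the second coordinate of each iterate either is bounded by a fixed constant or omits the unit disk. Hence $V_m$ lies in the Fatou set. For an orbit that lies in $V_m$ at time $T_m$ we have $z_{T_l}\to\infty$ and $z_{T_l+1}\to0$ as $l\to\infty$. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\section{All Fatou components wander}\label{sec:all}

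Near the point of indeterminacy, the maps of Theorems \ref{thm:resonant} and \ref{thm:super} have the form
\begin{equation}\label{eq:normal}
g_t(z)=v+\frac{z^d\alpha+s\beta}{1+s},\qquad s=t^Mz^N\gamma .
\end{equation}
Here $\alpha$, $\beta$ and $\gamma$ are holomorphic functions of $(t,1/z)$. At $(0,\infty)$ the function $\beta$ vanishes, while $\alpha$ and $\gamma$ do not. In Theorem \ref{thm:resonant} we have $v=0$, $\beta=0$ and $\gamma=1$, and we put $\delta=1$. In Theorem \ref{thm:super} we have $M=1$, $\beta=A/B-v$ and $\gamma=B/z^N$. In both cases \eqref{eq:mcmullen} holds. It is equivalent to $d/N>\delta/(N-d)$, and it implies that $d$ and $N-d$ are at least $\delta+1$.

\begin{lemma}\label{lem:infinity}
The following estimates hold as $(t,z)\to(0,\infty)$ with $t\ne0$.
\begin{enumerate}
\item[(a)] If $|t|^M|z|^{N-d}\ge1$, then $|g_t(z)-v|\le C|t|^{-M}|z|^{d-N}+o(1)$.
\item[(b)] If $\eta\le|t^Mz^N|\le1/\eta$, then $|g_t(z)|\ge c_\eta|t|^{-Md/N}$, where $c_\eta>0$.
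\item[(c)] Put $e=d$ if $t^Mz^N\to0$, and $e=d-N$ if $t^Mz^N\to\infty$. In both cases
$$
z\,g_t'(z)=(e+o(1))(g_t(z)-v)+o(1).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate from \eqref{eq:normal}. For (c), note that $z\partial_zs=(N+o(1))s$, and that $s/(1+s)$ tends to $0$ or to $1$. So $s\beta/(1+s)$ and its image under $z\partial_z$ tend to zero, while $h=z^d\alpha/(1+s)$ satisfies $z\partial_zh=(e+o(1))h$.
\end{proof}

By (c) we can fix $\eta>0$ such that, for every large $R$ and all sufficiently small $t\neq0$,
\begin{equation}\label{eq:expansion}
\left|\frac{z\,g_t'(z)}{g_t(z)}\right|\ge\delta+\frac12\qquad\text{if }|z|\ge R,\ |g_t(z)|\ge R\text{ and }|t^Mz^N|\notin[\eta,1/\eta].
\end{equation}
We always take $R$ so large that $|p(z)|>2|z|$ for $|z|\ge R$.

Recall that if all critical points of $p$ escape, then the filled Julia set $\mathcal K$ of $p$ has no interior, and $|(p^\ell)'|>2$ near $\mathcal K$ for some $\ell$.

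\begin{thm}\label{thm:all}
Let $F$ be as in Theorem \ref{thm:resonant} or \ref{thm:super}, and suppose that all critical points of $p$ escape. Then every Fatou component of $F$ in $\mathcal A\times\PP^1$ wanders.
\end{thm}

\begin{proof}
Suppose that a Fatou component $\Omega$ does not wander, and fix a large $R$. Assume that an orbit in $\Omega$ satisfies $|z_n|>R\ge|z_{n+1}|$ for infinitely many $n$. Since $g_t\to p$ locally uniformly, $z_n\to\infty$ along these times. This contradicts Lemma \ref{lem:criterion}. So each orbit in $\Omega$ eventually stays in $\{|z|\le R\}$ or eventually stays in $\{|z|\ge R\}$. By Baire's theorem one of the two alternatives holds, from a fixed time on, on an open set. Choose a vertical disk $D$ in this set with $t_0\neq0$, centered at a point where none of the derivatives $\partial z_n/\partial z_0$ vanishes.

In the first case $z_n$ accumulates only on $\mathcal K$. Hence $\partial z_n/\partial z_0$ grows exponentially at the center of $D$, which contradicts the Cauchy estimate.

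In the second case, Lemma \ref{lem:infinity}(a) and $|z_{n+1}|\ge R$ give
\begin{equation}\label{eq:upper}
|z_n|\le|t_n|^{-M/(N-d)}
\end{equation}
on $D$ for large $n$. Since $d/N>\delta/(N-d)$, Lemma \ref{lem:infinity}(b) and \eqref{eq:upper} at time $n+1$ show that $|t_n^Mz_n^N|\notin[\eta,1/\eta]$. By \eqref{eq:expansion}, the derivative of $\log z_n$ at the center of $D$ has modulus at least $c(\delta+\frac12)^n$. But by \eqref{eq:upper}, the harmonic function $\log|z_n|$ lies between $0$ and $Cn\delta^n$ on $D$. This is again a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:resonant}.

\section{The wandering components have full measure}

Now let $F$ be as in Theorem \ref{thm:super}, with $G(v)>0$. Given $0\ne t_0\in\mathcal A$, put $L=\log(1/|t_0|)$ and
$$
x_n(z)=\frac{G(z)}{\delta^nL}\in[0,\infty].
$$
Thus $1+|z|$ is comparable to $|t_n|^{-x_n(z)}$. In this coordinate the dynamics is described by the piecewise linear map
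$$
\tau(x)=
\begin{cases}
\delta x, & 0<x<1/N,\\[2pt]
(1-(N-d)x)/\delta, & 1/N<x<1/(N-d).
\end{cases}
$$
Indeed, suppose that $x_n(z_n)$ lies in a compact subset of the domain of $\tau$. Then \eqref{eq:normal} and $d=\delta^2$ give
\begin{equation}\label{eq:tropical}
x_{n+1}(z_{n+1})=\tau(x_n(z_n))+o(1).
\end{equation}
If instead $x_n(z_n)$ lies in a compact subset of $I=(1/(N-d),\infty]$, then $z_{n+1}=v+o(1)$ by Lemma \ref{lem:infinity}(a).

Let $O=\bigcup_{k\ge0}\tau^{-k}(I)$. This is an open subset of $(0,\infty]$. The inverse slopes of $\tau$ satisfy
$$
\frac1\delta+\frac\delta{N-d}<1
$$
by \eqref{eq:mcmullen}. So the points with an infinite $\tau$-orbit form a null set, and $O$ has full measure. For $x<1/N$ we have $x\in O$ if and only if $\delta x\in O$.

\begin{defn}
For $0<r\le1/2$, let $O_r$ be the set of $x$ with $[e^{-r}x,e^rx]\subset O$, and let
$$
\mathcal T_n(r)=\{z\in\PP^1\mid G(z)\ge r,\ x_n(z)\in O_r\}.
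$$
A point $a\in\CC$ is \emph{good} if $x_n(a)\in O$ for all large $n$.
\end{defn}

By the self-similarity of $O$ near $0$, a good point has a neighborhood that is contained in $\mathcal T_n(r)$ for some $r$ and all large $n$. A given escaping point of $p$ is good for almost every $t_0$.

\begin{lemma}\label{lem:trap}
Suppose that $v$ is good. For every $r$ there exist $r'$ and $n_0$ with the following property. If $z_n\in\mathcal T_n(r)$ for some $n\ge n_0$, then $z_m\in\mathcal T_m(r')$ for all $m\ge n$, and $(t_n,z_n)$ lies in a wandering Fatou component.
\end{lemma}

\begin{proof}
We may decrease $r$, so assume that $\mathcal T_m(r)$ contains a fixed neighborhood of $v$ for all large $m$.

The $\tau$-orbit of $x_n(z_n)$ begins with a run in $(0,1/(2N))$, possibly empty, during which it stays in $O_r$. It then arrives in $O_r\cap[1/(2N),\infty]$, which is relatively compact in $O$. From there it enters $I$ after a bounded number of steps, all within a fixed compact subset of $O$.

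During the initial run $tA$ and $tB$ are uniformly small, so Lemma \ref{lem:green} applies. As $G(z_n)\ge r$, the numbers $x_m(z_m)$ follow the $\tau$-orbit with relative error $o(1)$, uniformly as $n\to\infty$. By \eqref{eq:tropical} the same holds for the remaining steps. Hence $z_m\in\mathcal T_m(r')$ for a suitable $r'$, until a time $m$ at which $z_m$ is large and $z_{m+1}=v+o(1)$. Then $z_{m+1}\in\mathcal T_{m+1}(r)$, and we can start again.

These estimates are uniform when $L$ varies in a small interval. Applied with $r/2$, they show that on a neighborhood of $(t_n,z_n)$ all iterates are holomorphic and their second coordinates omit a fixed neighborhood of the filled Julia set of $p$. So $(t_n,z_n)$ lies in the Fatou set by Montel's theorem, and its component wanders by Lemma \ref{lem:criterion}.
\end{proof}

This proves the first statement of Theorem \ref{thm:super}. In view of Theorem \ref{thm:all} and Fubini's theorem, only the following remains.

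\begin{thm}
Suppose that $v$ and all critical points of $p$ are good for $t_0$. Then almost every point of the fiber $\{t=t_0\}$ lies in the Fatou set of $F$.
\end{thm}

\begin{proof}
We first claim that, for some $r$ and all large $n$, the critical values of $g_{t_n}$ lie in $\mathcal T_{n+1}(r)$. Consider a sequence of critical points $c_n$ of $g_{t_n}$. After passing to a subsequence, there are three cases.
\begin{itemize}
\item The points $c_n$ converge to a critical point $c$ of $p$. Then $p(c)$ is good, since $G(p(c))=\delta^2G(c)$.
\item The numbers $|t_nc_n^N|$ stay in a compact subset of $(0,\infty)$. By Lemma \ref{lem:infinity}(b) the critical values then satisfy $x_{n+1}\ge\delta/N-o(1)$, and $\delta/N\in I$.
\item We have $c_n\to\infty$, and $|t_nc_n^N|$ tends to $0$ or $\infty$. Then the critical values tend to $v$ by Lemma \ref{lem:infinity}(c), or by (a) if $c_n=\infty$.
\end{itemize}
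The claim follows. As in the second case, we may also assume that $g_{t_n}$ maps the annulus $\{\eta\le|t_nz^N|\le1/\eta\}$ into $\mathcal T_{n+1}(r)$.

Take $r'$ and a large $n_0$ from Lemma \ref{lem:trap}. Then the critical values of
$$
g_{t_{n-1}}\circ\dots\circ g_{t_{n_0}}
$$
lie in $\mathcal T_n(r')$. Moreover, if a set avoids $\mathcal T_n(r')$, then its preimage at time $j\ge n_0$ avoids $\mathcal T_j(r)$.

Let $J_n$ be the set of $z$ for which $(t_n,z)$ is not in the Fatou set. We show that no point $z_{n_0}\in J_{n_0}$ is a Lebesgue density point of $J_{n_0}$. This implies that $J_{n_0}$, and hence $J_0$, has zero area. By Lemma \ref{lem:trap} we have $z_n\notin\mathcal T_n(r'/2)$ for large $n$. In particular the orbit eventually stays a definite distance from $v$ and from the critical points of $p$. It also avoids the annuli $\{\eta\le|t_nz^N|\le1/\eta\}$ and the critical points of the maps $g_{t_n}$.

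\emph{Case 1: there is a large $R$ with $|z_n|\le R$ for infinitely many $n$.} At these times, a disk $D(z_n,\rho)$ of fixed radius avoids $\mathcal T_n(r')$. So it has a univalent pullback containing $z_{n_0}$, and this pullback omits a fixed disk around $v$. The good points are dense in $\CC$. By compactness, $D(z_n,\rho/2)$ therefore contains a disk of fixed radius inside $\mathcal T_n(r'')$, for some fixed $r''$. For large $n$ this disk is disjoint from $J_n$. By the Koebe distortion theorem it suffices to show that the derivative along the orbit tends to infinity.

We use the metric $|dz|/\max(R,|z|)$. A stay of $k$ steps in $\{|z|\le R\}$ multiplies the derivative by at least $c\theta^k$, with $\theta>1$. Indeed, all but boundedly many of these steps are spent near $\mathcal K$, and the orbit keeps away from the critical points. Each step within $\{|z|>R\}$ contributes at least $\delta+\frac12$, by \eqref{eq:expansion}. Each return to $\{|z|\le R\}$ contributes at least a positive constant, by Lemma \ref{lem:infinity}(c), because the orbit keeps away from $v$. Finally, the lengths of the excursions to $\{|z|>R\}$ tend to infinity. Hence so does the derivative.

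\emph{Case 2: $z_n\to\infty$.} Let $u_n=\log|z_n|$. For a small fixed $\rho$, the annulus $\{|\log|z|-u_n|<\rho u_n\}$ avoids $\mathcal T_n(r')$. So the disk $D(\log z_n,\rho u_n)$ in the coordinate $\log z$ can be pulled back along the orbit.

After decreasing $r$, $r'$ and $\rho$, we may assume that for large $j$ the set $\mathcal T_j(r)$ contains a fixed level curve of $G$ surrounding $\{|z|\le R\}$. Then at all times $j\ge n_1$, for some fixed $n_1$, the pullbacks lie in $\{R<|z|<\infty\}$ and avoid $\{\eta\le|t_jz^N|\le1/\eta\}$. By \eqref{eq:normal}, on each pullback $g_{t_j}$ is a monomial multiplied by a function close to $1$. It thus lifts to a single-valued map in the coordinate $\log z$, and so the inverse branch from time $n$ to time $n_1$ is univalent in this coordinate.

The set $O$ is open, dense, and self-similar near $0$. Hence $D(\log z_n,\rho u_n/2)$ contains a disk of comparable radius whose exponential lies in $\mathcal T_n(r'')$, for some fixed $r''$. Since $z_n\notin\mathcal T_n(r'/2)$ we have $u_n=O(\delta^n)$, while by \eqref{eq:expansion} the derivative is at least $(\delta+\frac12)^{n-n_1}$. So the pullbacks of the disks $D(\log z_n,\rho u_n/2)$ shrink to a point. By the Koebe distortion theorem, $z_{n_1}$ is not a density point of $J_{n_1}$. The map from time $n_0$ to time $n_1$ is locally biholomorphic at $z_{n_0}$, so $z_{n_0}$ is not a density point of $J_{n_0}$.
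\end{proof}

\end{document}
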